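\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{exam}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic obstacle problems by monotonicity]{On the convergence of
parabolic obstacle flows:\\ a short proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parabolic variational inequalities, obstacle problem, thin-obstacle
problem, Fej\'er monotonicity, epiperimetric inequality}

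\begin{abstract}
We give a short proof of the theorems of Colombo, Spolaor and Velichkov on the
convergence at infinity of the parabolic obstacle and thin-obstacle flows. No
\L ojasiewicz inequality is used. On the sphere, we test the variational
inequality with two explicit functions: the first shows that the distance from
the critical set decreases, and the second gives the rate. The two problems are
treated together, and the initial datum need not be close to the critical set.
The second test function also yields the logarithmic epiperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit, as $t\to\infty$, of the solutions of
\begin{equation}\label{e:vi}
\langle u'(t),v-u(t)\rangle+d\F(u(t))[v-u(t)]\ge0
\qquad\text{for every}\quad v\in\K,
\end{equation}
where $\F$ is a quadratic energy, $d\F$ is its first variation, and
$\K\subset H^1$ is the convex set determined by an obstacle. Throughout,
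$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the scalar product and the norm
of $L^2$. A \emph{solution} is a function
\[
u\in C\big([0,\infty[\,;L^2\big)\cap H^1_{loc}\big(]0,\infty[\,;L^2\big)
\cap L^2_{loc}\big(]0,\infty[\,;H^1\big)
\]
such that, for almost every $t$, we have $u(t)\in\K$ and \eqref{e:vi}. This
includes the strong solutions considered in \cite{CSV3}. We write $u_0=u(0)$.

When the energy is not convex and has a continuum of critical points, the usual
way to prove convergence is Simon's method \cite{Si}. Colombo, Spolaor and
Velichkov \cite{CSV3} adapted it to obstacles by means of a constrained
\L ojasiewicz inequality. They showed that a solution converges, with a rate, if
it starts near the critical set $\cS$ and its energy stays above the level of
$\cS$.

Our starting point is that the second assumption alone makes $\|u(t)-p\|$
non-increasing for \emph{every} $p\in\cS$. So the solution cannot escape, and it
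converges as soon as $D(t)=\dist_{L^2}(u(t),\cS)$ tends to zero. One more test
function in \eqref{e:vi} gives
\begin{equation}\label{e:key}
\int_T^\infty D(t)^{1/\gamma}\,dt\le C\,D(T)^2
\qquad\text{for every}\quad T\ge0,
\end{equation}
and both the convergence and its rate follow.

The argument rests on two elementary estimates, called (D) and (T) below. From
them we derive \eqref{e:key} in Section \ref{s:flow} and the epiperimetric
inequality in Section \ref{s:epi}. They are proved in Section \ref{s:est}, and
Section \ref{s:proofs} completes the proofs of the theorems. We first describe
the problems and state the results.

\subsection{Obstacle and thin-obstacle problems in the ball}
Let $d\ge2$ and let $B_1$ be the unit ball of $\R^d$. We treat two cases at once.
\begin{itemize}
\item[(OB)] \emph{Obstacle:} $f=1$, $k=2$ and $H=\R^d$.
\item[(TH)] \emph{Thin obstacle:} $f=0$, $k=2m$ for an integer $m\ge1$, and
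$H=\{x_d=0\}$. In this case all functions are understood to be even in $x_d$.
\end{itemize}
Given $g\in H^1(B_1)$, non-negative on $B_1\cap H$, we set
\[
\F_B(u)=\int_{B_1}\Big(\frac12|\nabla u|^2+fu\Big),\qquad
\K^g=\big\{u\in g+H^1_0(B_1)\,:\,u\ge0\text{ on }B_1\cap H\big\}.
\]
The \emph{flow in the ball} is \eqref{e:vi} for the pair $(\F_B,\K^g)$.

\subsection{Obstacle and thin-obstacle problems on the sphere}
Let $\mS=\partial B_1$, $\Gamma=\mS\cap H$ and $\lambda=k(k+d-2)$. We write
$Q(u,v)=\int_\mS(\nabla u\cdot\nabla v-\lambda uv)$ and $Q(u)=Q(u,u)$. The
\emph{flow on the sphere} is \eqref{e:vi} for
\[
\F(u)=\frac12Q(u)+\int_\mS fu,\qquad
\K=\big\{u\in H^1(\mS)\,:\,u\ge0\text{ on }\Gamma\big\}.
\]
The critical set is the closed, convex, finite dimensional set
\[
\cS=\{p\in\K\,:\,\Delta p+\lambda p=f\text{ on }\mS\}.
\]
It contains a function $\psi$ which is \emph{equal to a constant $a>0$ on
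$\Gamma$}. In case (OB) we take $\psi=1/\lambda$. In case (TH), writing
$x=(x',x_d)$, we take the harmonic polynomial
\begin{equation}\label{e:zonal}
\psi(x)=\sum_{j=0}^m\frac{(-1)^j}{(2j)!}\,x_d^{2j}\,\Delta_{x'}^j|x'|^{2m}.
\end{equation}
The energy is constant on $\cS$ (see \eqref{e:id}), and we denote the excess by
$E(u)=\F(u)-\F(\cS)$.

\subsection{Main results}
We fix any $R>0$, and the exponent
\[
\gamma=\tfrac12\ \text{ if }d=2,\qquad
\text{any }\gamma\in\big[\tfrac13,\tfrac12\big[\ \text{ if }d=3,\qquad
\gamma=\tfrac2{d+1}\ \text{ if }d\ge4.
\]
The letters $c$ and $C$ denote positive constants depending only on $d$, $k$,
$\gamma$ and $R$. The next three statements correspond to Theorems 1.7, 1.8 and
1.10 of \cite{CSV3} (we use the numbering of the 2018 arXiv version).

\begin{teo}[Convergence in the ball]\label{t:ball}
Let $u$ be a solution of the flow in the ball, let $\varphi$ be the minimizer of
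$\F_B$ in $\K^g$, and let $\mu$ be the first Dirichlet eigenvalue of $B_1$. Then
\[
\|u(t)-\varphi\|_{H^1(B_1)}\le e^{-\mu(t-1)}\|u_0-\varphi\|
\qquad\text{for every}\quad t\ge1.
\]
\end{teo}

\begin{teo}[Convergence on the sphere]\label{t:sphere}
Let $u$ be a solution of the flow on the sphere such that $\|u_0-\psi\|\le R$ and
$E(u(t))\ge0$ for almost every $t>0$. Then there is $\varphi\in\cS$ such that,
for every $t\ge1$,
\[
\|u(t)-\varphi\|_{H^1(\mS)}\le Ct^{-\frac{\gamma}{1-2\gamma}}
\qquad\text{and}\qquad E(u(t))\le Ct^{-\frac1{1-2\gamma}}.
\]
If $d=2$, both right-hand sides are to be replaced by $Ce^{-ct}$.
\end{teo}

\begin{oss}[Manifolds]
In case (OB), Theorem \ref{t:sphere} and its proof hold word for word on a closed
Riemannian manifold of dimension $d-1$, for any eigenvalue $\lambda>0$, with
constants depending also on the manifold and on $\lambda$. This covers
\cite[Remark 1.9]{CSV3}.
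\end{oss}

For the last statement we use polar coordinates $(r,\theta)$ and the Weiss energy
\[
\G(h)=\F_B(h)-\frac k2\int_\mS h^2,\qquad \Theta=\G(r^k\psi).
\]
In case (TH) we have $\Theta=0$.

\begin{teo}[Logarithmic epiperimetric inequality]\label{t:epi}
Let $u\in\K$ and $z=r^ku(\theta)$ satisfy $\|u-\psi\|\le R$ and
$\G(z)-\Theta\le1$. Then there is $h\in\K^z$ such that
\[
\G(h)-\Theta\le\big(\G(z)-\Theta\big)\big(1-c\,|\G(z)-\Theta|^{1-2\gamma}\big).
\]
\end{teo}

\begin{oss}[Comparison with the statements in \cite{CSV3}]\label{r:compare}
In case (OB), $\cS$ consists of the forms $x\cdot Ax$ with $A\ge0$ and
$\operatorname{tr}A=\frac12$. It is bounded, so the hypothesis of \cite{CSV3}
that the datum be close to $\cS$ implies ours, with $R=R(d)$. The normalization
$\|u\|\le1$ in \cite[Theorem 1.10 (TH)]{CSV3} likewise fixes $R=R(d,m)$. The
exponent $1-2\gamma$ is $0$ for $d=2$, and for $d\ge3$ it is at most the exponents
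$\frac{d-1}{d+3}$ and $\frac{d-2}d$ of that theorem, which therefore follows from
Theorem \ref{t:epi}.

Two constants in \cite{CSV3} must be allowed to depend on the size of the datum.

(i) Theorem 1.7 is printed with the bound $e^{-Ct}$ and no prefactor. This form
follows from Theorem \ref{t:ball} whenever
$\sup_{t\ge1}\|u(t)-\varphi\|_{H^1}<1$. That condition is plainly necessary, and
it can fail (Example \ref{x:ball}).

(ii) In case (TH), $\cS$ is an unbounded cone, and Theorem 1.8 does not display a
dependence of $C$ on $\|u_0\|$. The dependence is present in the original proof,
through the Lipschitz constant $L$ in the proof of \cite[Proposition 4.5]{CSV3},
and without it the statement is false already for $d=3$, $m=1$ (Example
\ref{x:cone}). For $d=2$ it can be removed (Remark \ref{r:two}).
\end{oss}

The proof of Theorem \ref{t:sphere} in \cite{CSV3} establishes a \L ojasiewicz
inequality for each problem, traps the flow near $\cS$ by continuous dependence
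on the datum, sums over dyadic time intervals, and identifies the limit through
the classification of homogeneous solutions \cite{Ca,GP}. None of these steps is
needed here. The logarithmic epiperimetric inequality was first proved in
\cite{CSV1,CSV2} by explicit competitors, and then in \cite{CSV3} by a stopped
flow. Spolaor and Velichkov \cite{SV} later simplified the direct proof in case
(OB). Our Section \ref{s:epi} is closest to theirs; it uses a different
competitor, whose admissibility requires no smallness and no case distinction.

Several ingredients are borrowed. The splitting into low, critical and high
modes, the use of $\psi$ to restore the constraint, and the idea of bounding the
violation $M$ of the constraint by the remaining modes come from
\cite{CSV1,CSV2,CSV3}. Savin and Yu \cite{SY} use balls of radius $\sqrt M$, as
we do, and have already improved the epiperimetric exponent in case (TH); we
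claim no priority for the value of $\gamma$. Estimating the distance from a
convex set by moving towards a strictly feasible point is a device of Robinson
\cite{Ro}. The monotonicity of $\|u(t)-p\|$ is the analogue, for the flow, of
Monneau's formula \cite{Mo,GP}. In optimization it is called Fej\'er
monotonicity, and it is combined with H\"older error bounds in \cite{BLT,CET}.
Theorem \ref{t:ball} is proved by the classical argument for convex energies
\cite{Br}. What appears to be new is the test function \eqref{e:test}, which
makes the Fej\'er argument work in the presence of unstable modes.

\section{Decay of the distance from the critical set}\label{s:flow}

Given $u\in H^1(\mS)$, we write
\[
w=u-\psi=w_-+w_0+w_+\qquad\text{and}\qquad\rho(u)=\|w_-+w_+\|_{H^1},
\]
where $w_-$, $w_0$, $w_+$ are the orthogonal projections of $w$ on the
eigenspaces of $-\Delta$ with eigenvalues $\lambda_j<\lambda$,
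$\lambda_j=\lambda$, $\lambda_j>\lambda$. Since $d\F(\psi)=0$, we have
$d\F(u)=Q(w,\cdot)$ and $\F(u)-\F(\psi)=\frac12Q(w)$. If $p\in\cS$, then $p-\psi$
lies in the $\lambda$-eigenspace, which is the kernel of $Q$. Hence $w_-$ and
$w_+$ are also the projections of $u-p$, and
\begin{equation}\label{e:id}
2E(u)=Q(w_+)+Q(w_-)=Q(u-p)=d\F(u)[u-p]\qquad\text{for every}\quad p\in\cS.
\end{equation}
Moreover, $|\lambda_j-\lambda|\ge c(1+\lambda_j)$ whenever
$\lambda_j\neq\lambda$. Thus
\begin{equation}\label{e:gap}
2E(u)\le Q(w_+)\le\rho(u)^2\qquad\text{and}\qquad
E(u)-Q(w_-)=\frac{Q(w_+)-Q(w_-)}2\ge c\,\rho(u)^2.
\end{equation}

In Section \ref{s:est} we show that there is a constant $\kappa\in\,]0,1]$ such
that every $u\in\K$ with $\|u-\psi\|\le R$ and $E(u)\ge0$ has the following two
properties.
\smallskip

(D) \emph{Distance estimate.} We have $\dist_{L^2}(u,\cS)\le C\rho(u)^{2\gamma}$.
\smallskip

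(T) \emph{Test function.} If $p\in\cS$ and $\|u-p\|\le\delta\le R$, then the
functions
\begin{equation}\label{e:test}
\bar p=p+\frac\delta R(\psi-p)\qquad\text{and}\qquad v=\bar p+\kappa w_-
\end{equation}
satisfy
\[
\bar p\in\cS,\qquad v\in\K,\qquad \|u-v\|\le\|u-\bar p\|\le2\delta,\qquad
d\F(u)[u-v]\ge c\,\rho(u)^2.
\]

\begin{prop}[Convergence in $L^2$]\label{p:decay}
Let $u$ be as in Theorem \ref{t:sphere} and let $D(t)=\dist_{L^2}(u(t),\cS)$.
Then there is $\varphi\in\cS$ such that, for every $t>0$,
\[
\|u(t)-\varphi\|\le2D(t),\qquad 4\int_t^\infty E(u(s))\,ds\le D(t)^2,\qquad
D(t)\le\begin{cases}Ct^{-\frac\gamma{1-2\gamma}}&\text{if }d\ge3,\\
Ce^{-ct}&\text{if }d=2.\end{cases}
\]
\end{prop}

\begin{proof}
\emph{Step 1. Monotonicity.} We test \eqref{e:vi} with any $p\in\cS$. By
\eqref{e:id},
\begin{equation}\label{e:mono}
\frac d{dt}\|u-p\|^2\le-4E(u)\le0.
\end{equation}
In particular, $D$ is non-increasing and $D(t)\le\|u(t)-\psi\|\le R$. Now fix
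$T\ge0$ and let $p$ be the point of $\cS$ nearest to $u(T)$. Then
\begin{equation}\label{e:trap}
\|u(t)-p\|\le D(T)\quad\text{for every }t\ge T,\qquad\text{and}\qquad
4\int_T^\infty E(u(t))\,dt\le D(T)^2.
\end{equation}

\emph{Step 2. Proof of \eqref{e:key}.} By \eqref{e:trap}, for almost every $t>T$
we can apply (T) to $u(t)$ with this $p$ and with $\delta=D(T)$. The resulting
$\bar p$ does not depend on $t$. Testing \eqref{e:vi} with
$v=\bar p+\kappa w_-(t)$ and then using (D), we get
\[
\frac12\frac d{dt}\Big(\|u-\bar p\|^2-\kappa\|w_-\|^2\Big)
=\langle u',u-v\rangle\le-d\F(u)[u-v]\le-c\,\rho(u)^2\le-c\,D^{1/\gamma}.
\]
The quantity in parentheses is at most $4D(T)^2$ by (T). It is non-negative,
because $w_-$ is a projection of $u-\bar p$ and $\kappa\le1$. Integrating over
$]T,\infty[$ gives \eqref{e:key}.

\emph{Step 3. The rate.} Let $y(t)=\int_t^\infty D^{1/\gamma}$. By \eqref{e:key}
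and the monotonicity of $D$,
\[
y(0)\le C,\qquad y'\le-c\,y^{\frac1{2\gamma}},\qquad
\tfrac t2\,D(t)^{1/\gamma}\le y(t/2).
\]
The first two inequalities give $y(t)\le Ct^{-\frac{2\gamma}{1-2\gamma}}$ if
$\gamma<\frac12$, and $y(t)\le Ce^{-ct}$ if $\gamma=\frac12$. The third, together
with $D\le R$, gives the bound on $D$. Finally, \eqref{e:trap} implies
$\|u(t)-u(T)\|\le2D(T)$ for $t\ge T$. So $u(t)$ has a limit $\varphi$ in $L^2$
and $\|\varphi-u(T)\|\le2D(T)$. Since $D\to0$ and $\cS$ is closed,
$\varphi\in\cS$.
\end{proof}

To pass from $L^2$ to $H^1$ we need the standard fact that the energy decreases.
The lemma and its proof also apply in the ball, with $(\F_B,\K^g,0)$ in place of
$(\F,\K,\lambda)$.

\begin{lm}[Monotonicity of the energy]\label{l:energy}
Let $u$ be a solution and let $t>0$. Then $u(t)\in\K$, and
$\F(u(t))\le\F(u(s))$ for almost every $s\in\,]0,t[$.
\end{lm}

\begin{proof}
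For $h>0$ and almost every $s>h$, testing at time $s$ with $u(s-h)$ gives
\[
\F(u(s))-\F(u(s-h))\le-\langle u'(s),u(s)-u(s-h)\rangle
+\frac\lambda2\|u(s)-u(s-h)\|^2.
\]
After division by $h$, the right-hand side tends to $-\|u'\|^2$ in $L^1_{loc}$ as
$h\to0$. So $\F(u(\cdot))$ has a non-positive distributional derivative, and it
is non-increasing outside a null set. Take $t_j\downarrow t$ outside this set,
with $u(t_j)\in\K$. Then $u(t_j)$ is bounded in $H^1$ and converges to $u(t)$ in
$L^2$. The claim follows, since $\K$ is weakly closed and $\F$ is weakly lower
semicontinuous in $H^1$.
\end{proof}

\section{A competitor for the epiperimetric inequality}\label{s:epi}

Let $N=2k+d-2$. If $V=V(r,\theta)$ belongs to $C^1([0,1];H^1(\mS))$, then
\begin{equation}\label{e:slice}
\G(r^kV)=\int_0^1\Big(\F(V(r,\cdot))+\frac{r^2}2\|\partial_rV(r,\cdot)\|^2\Big)
\,r^{N-1}\,dr.
\end{equation}
To check this well-known formula, write
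\[
|\nabla(r^kV)|^2=r^{2k-2}\big(|\nabla_\theta V|^2+k^2V^2+kr\,\partial_r(V^2)
+r^2|\partial_rV|^2\big),
\]
integrate the third term by parts in $r$, and use $k^2-kN=-\lambda$. The linear
term has the right weight because $k=2$ when $f\ne0$.

\begin{prop}[Energy gain]\label{p:epi}
Let $u\in\K$ satisfy $\|u-\psi\|\le R$ and $0<E(u)\le N$, and let $z=r^ku$. Then
there is $h\in\K^z$ with $\G(h)\le\G(z)-c\,E(u)^{2-2\gamma}$.
\end{prop}

\begin{proof}
Let $\rho=\rho(u)$. Since $-Q(w_-)\le\lambda R^2$, \eqref{e:gap} gives
$\rho\le C$. We apply (T) with the point $p\in\cS$ nearest to $u$ and with
$\delta=\|u-p\|$, and we set $\xi=u-v$. By (T), (D) and \eqref{e:gap},
\[
d\F(u)[\xi]\ge c\rho^2,\qquad\|\xi\|^2\le C\rho^{4\gamma},\qquad
Q(\xi)=Q(w_+)+(1-\kappa)^2Q(w_-)\le\rho^2\le C\rho^{4\gamma}.
\]
For $\tau\in[0,1]$, let
\[
h=r^k\big(u-\tau(1-r)\xi\big).
\]
The function in parentheses is a convex combination of $u$ and $v$, and it equals
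$u$ at $r=1$. Thus $h\in\K^z$. By \eqref{e:slice},
\begin{align*}
\G(h)-\G(z)&=\int_0^1\Big(-\tau(1-r)\,d\F(u)[\xi]
+\frac{\tau^2}2\big((1-r)^2Q(\xi)+r^2\|\xi\|^2\big)\Big)r^{N-1}\,dr\\
&\le-c\,\tau\rho^2+C\tau^2\rho^{4\gamma}.
\end{align*}
Choosing $\tau$ to be a small constant times $\rho^{2-4\gamma}$, we get
$\G(h)-\G(z)\le-c\rho^{4-4\gamma}$. It remains to recall that $\rho^2\ge2E(u)$.
\end{proof}

\section{The two estimates for the obstacle and thin-obstacle
problems}\label{s:est}

Recall that $\psi=a>0$ on $\Gamma$, and that $w_-$ and $w_0$ lie in fixed finite
dimensional spaces of smooth functions, on which all norms are equivalent.

\subsection{Proof of the distance estimate (D)}
Let $\eta=w_-+w_+$ and $M=\max\{0,-\min_\Gamma(\psi+w_0)\}$. Since
$w_0\ge-(a+M)$ on $\Gamma$, the function $\psi+\frac a{a+M}w_0$ belongs to $\cS$.
Hence
\[
\dist_{L^2}(u,\cS)\le\|\eta\|+\frac{R}{a}\,M.
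\]
We have $\|\eta\|\le\min\{R,\rho(u)\}\le C\rho(u)^{2\gamma}$, so it remains to
bound $M$, which we may suppose positive.

Let $n=\dim\Gamma$ and let $x$ be a minimum point of $w_0$ on $\Gamma$. We have
$M\le\|w_0\|_{C^2}\le C$, and the gradient of $w_0$ along $\Gamma$ vanishes at
$x$. So $\psi+w_0\le-M/2$ on the ball of $\Gamma$ with center $x$ and radius
$c\sqrt M$. This ball has measure at least $cM^{n/2}$ (counting measure, if
$n=0$), and on it $\eta\ge M/2$, because $u\ge0$. Therefore
\[
c\,M^{1+\frac n{2q}}\le\|\eta\|_{L^q(\Gamma)}\le C\|\eta\|_{H^1(\mS)}=C\rho(u).
\]
Here the second inequality is the Sobolev inequality in case (OB) and the Sobolev
trace inequality in case (TH). It holds with $q=\infty$ if $d=2$, with every
finite $q\ge1$ if $d=3$, and with $q=\frac{2n}{d-3}$ if $d\ge4$. In each case we
can take $1+\frac n{2q}=\frac1{2\gamma}$, and so $M\le C\rho(u)^{2\gamma}$. \qed

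\subsection{Proof of the test function property (T)}
Let $C_0>0$ be a constant with $\|w_-\|_{L^\infty}\le C_0\|w_-\|$ for every $w$,
and set $\kappa=\min\{1,a/(C_0R)\}$ and $s=\delta/R$. By convexity
$\bar p=(1-s)p+s\psi\in\cS$, and
\[
\|u-\bar p\|\le(1-s)\|u-p\|+s\|u-\psi\|\le2\delta.
\]
Since $w_-$ is a projection of both $u-\bar p$ and $u-p$, we have
$\|u-v\|\le\|u-\bar p\|$ and $\|w_-\|\le\delta$. On $\Gamma$, then,
$v\ge sa-\kappa C_0\delta\ge0$, so $v\in\K$. Finally, by \eqref{e:id},
$E(u)\ge0$ and \eqref{e:gap},
\[
d\F(u)[u-v]=2E(u)-\kappa Q(w_-)\ge\kappa\big(E(u)-Q(w_-)\big)\ge c\,\rho(u)^2,
\]
which is the last claim of (T). \qed

\begin{oss}[The constrained \L ojasiewicz inequality]
Although we do not use it, the inequality of \cite{CSV3} follows at once. Let
$u\in\K$, $\|u-\psi\|\le R$ and $E(u)>0$. Applying (T) with the nearest point $p$
and $\delta=\|u-p\|$, and then (D), we get
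\[
\sup_{v\in\K\setminus\{u\}}\frac{d\F(u)[u-v]}{\|u-v\|}
\ge c\,\rho(u)^{2-2\gamma}\ge c\,E(u)^{1-\gamma}.
\]
\end{oss}

\begin{oss}[The thin obstacle in dimension two]\label{r:two}
The constants above depend on $\psi$ only through a lower bound on $a$. In case
(TH) they are therefore valid for all the multiples $A\psi$ with $A\ge1$. If
$d=2$, then $\cS=\{A\psi:A\ge0\}$, and so the constants of Theorem \ref{t:sphere}
are uniform over all data with $\dist_{L^2}(u_0,\cS)\le1$.
\end{oss}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:ball}}
Let $\zeta=u-\varphi\in H^1_0(B_1)$ and $E_B=\F_B(u)-\F_B(\varphi)$. Expanding
$\F_B$ at $\varphi$, where $d\F_B(\varphi)[\zeta]\ge0$, and then at $u$, we find
\[
2E_B\ge\|\nabla\zeta\|^2\qquad\text{and}\qquad
d\F_B(u)[\zeta]=E_B+\tfrac12\|\nabla\zeta\|^2.
\]
So, testing \eqref{e:vi} with $\varphi$,
\[
\frac d{dt}\|\zeta\|^2\le-2E_B-\|\nabla\zeta\|^2\le-2\mu\|\zeta\|^2.
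\]
Thus $\|\zeta(t)\|\le e^{-\mu t}\|\zeta(0)\|$. By Lemma \ref{l:energy}, for
$t\ge1$ we also have
\[
\|\nabla\zeta(t)\|^2\le2E_B(t)\le\int_{t-1}^t2E_B(s)\,ds
\le\|\zeta(t-1)\|^2-\|\zeta(t)\|^2.
\]
Hence $\|\zeta(t)\|_{H^1}\le\|\zeta(t-1)\|\le e^{-\mu(t-1)}\|\zeta(0)\|$. \qed

\subsection{Proof of Theorem \ref{t:sphere}}
Let $\varphi$ and $D$ be as in Proposition \ref{p:decay}. By Lemma
\ref{l:energy} and \eqref{e:id},
\[
E(u(t))\le\frac2t\int_{t/2}^tE(u(s))\,ds\le\frac{D(t/2)^2}{2t},\qquad
\|u(t)-\varphi\|_{H^1}^2=2E(u(t))+(\lambda+1)\|u(t)-\varphi\|^2.
\]
Both estimates now follow from Proposition \ref{p:decay}. \qed

\subsection{Proof of Theorem \ref{t:epi}}
By \eqref{e:slice}, $\G(z)-\Theta=E(u)/N$. If $E(u)\le0$, we take $h=z$.
Otherwise we take the competitor of Proposition \ref{p:epi}. \qed

\subsection{On the dependence of the constants}
The two examples below are not used in the proofs. They only justify points (i)
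and (ii) of Remark \ref{r:compare}.

\begin{exam}[The prefactor in the ball]\label{x:ball}
Let $g\equiv1$, so that $\varphi=1+\frac f{2d}(|x|^2-1)>0$, and let $\phi_1>0$ be
the first Dirichlet eigenfunction. Then $u=\varphi+Ae^{-\mu t}\phi_1$ is a
solution for every $A>0$. So a prefactor is needed, and the rate $\mu$ is optimal.
\end{exam}

\begin{exam}[No uniform constant on the cone]\label{x:cone}
Consider case (TH) with $d=3$ and $m=1$, so that $\lambda=6$ and $E=\F$. We use
the following classical facts \cite[Chapter III]{Br}: every $u_0\in\K$ generates
a unique solution, $u(t)$ depends continuously on $u_0$ in $L^2$, and
$\F(u(t))=\F(u_0)-\int_0^t\|u'\|^2$. In this example $c$ and $C$ are absolute
constants.

The function $p=x_1^2-x_3^2\in\cS$ vanishes on $\Gamma$ only at $\pm e_2$. Let
$Z$ be the harmonic polynomial \eqref{e:zonal} of degree four, and let
$0<\eps<1$. Since points of $\mS$ have zero capacity, there is a smooth $b\ge0$,
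even in each variable and supported in $\{Z>0\}$, with $b\ge2$ near $\pm e_2$ and
$\|b\|_{H^1}\le\eps$. For $A$ large enough,
\[
u_0=Ap-\psi+b+\sigma\in\K\qquad\text{for every constant}\quad
\sigma\in[-\eps,\eps].
\]
Moreover $\dist_{L^2}(u_0,\cS)\le C$ and $\F(u_0)=\frac12Q(b+\sigma)\le\eps^2$.

\emph{For some $\sigma$ the energy stays non-negative.} By uniqueness, $u(t)$ is
even in each variable, so its only mode below $\lambda$ is the constant one. Once
the energy is negative, therefore, the mean of $u$ can no longer vanish. Testing
with $0$ and $2u$ gives $\frac d{dt}\|u\|^2=-4\F(u)$. It follows that the sets
\[
I_\pm=\Big\{\sigma\,:\,\|u(t)\|>\|u(s)\|\ \text{ and }\ \pm\int_\mS u(t)>0
\ \text{ for some }s<t\Big\}
\]
are disjoint. They are open in $[-\eps,\eps]$. Also $\pm\eps\in I_\pm$, because
for $\sigma=\pm\eps$ we have $\F(u_0)<0$ and $\pm\int_\mS u_0>0$. So some $\sigma$
belongs to neither set. For this $\sigma$ the norm $\|u\|$ is non-increasing,
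that is, $\F(u(t))\ge0$ for every $t$.

\emph{The energy is in fact positive.} If $\F(u(t_0))=0$, then $u$ is constant
after $t_0$, and $u(t_0)\in\cS$ by Theorem \ref{t:sphere}. But $Z$ is orthogonal
to $\cS$, while testing with $u+Z$ gives
$\langle u(t),Z\rangle\ge e^{-14t}\langle b,Z\rangle>0$.

\emph{The solution is slow.} Testing with $u_0$ and setting $\zeta=u-u_0$, we get
\[
\frac12\frac d{dt}\|\zeta\|^2\le-Q(\zeta)-Q(b+\sigma,\zeta)
\le C\big(\|\zeta\|^2+\eps^2\big),
\]
so $\|\zeta(t)\|\le C\eps e^{Ct}$. For every $\varphi\in\cS$, the
$\lambda$-eigenfunction $Ap-\psi-\varphi$ is at most $-1$ at $e_2$, so its norm
is at least $c$. Hence $\dist_{L^2}(u(t),\cS)\ge c-C\eps e^{Ct}$.

Positive multiples of solutions are solutions, and a small multiple of $u$, with
factor independent of $\eps$, satisfies all the hypotheses of
\cite[Theorem 1.8]{CSV3}. Letting $\eps\to0$ at a fixed large time, we see that no
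decay estimate holds uniformly along the cone $\cS$.
\end{exam}

\end{document}
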